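# Bubble wall velocities from the tunneling action: bounds for general potentials

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive bounds on the bubble wall velocity in a first-order phase transition from the tunneling action $S_3$, without an *Ansatz* for the wall profile or for the form of the potential. For a plasma with local friction, we show that the entropy produced in the wall is bounded from below by a quantity proportional to $S_3$. This strengthens the velocity bound from local thermal equilibrium, includes the heating of the plasma, and allows any number of scalars. When heating is negligible, we determine in closed form the range of wall velocities and thicknesses compatible with given $\phi_0/T$ and $\Delta V/\phi_0^4$, among all potentials with one barrier. Both ends of the range are optimal, and they differ by a factor of about two for typical electroweak values. Lower bounds on the velocity are also obtained for several scalars and for friction from the Boltzmann equation.

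## 1 Introduction

Bubbles nucleated in a cosmological first-order phase transition expand at a speed that controls both the baryon asymmetry and the gravitational waves they produce. The nucleation rate follows from the free energy alone. The wall velocity $v_w$ also depends on dissipation in the plasma [1], and it is much harder to compute.

Dorsch, Huber and Konstandin [2] observed that the two problems are linked. The nucleation condition $S_3/T\simeq140$ removes one parameter of the potential, and they used it to present $v_w$ and the wall thickness $L_w$ as functions of $\xi=\phi_0/T$ and $\Delta V/\phi_0^4$. Here $\phi_0$ is the Higgs VEV and $\Delta V$ the pressure difference. Their reduction assumes a tanh profile and rests on an approximate universality of $S_3$, checked for three families of potentials. It did not carry over to several scalars.

For a given model, the Boltzmann equations can now be solved numerically [3], and their results are well reproduced by matching the entropy produced in the wall [4,5]. The standard model-independent upper bound on $v_w$ comes from local thermal equilibrium (LTE) [6,7]. It uses only the sign of the entropy production,
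$$\gamma_+T_+\ge\gamma_-T_-,$$
where $\pm$ refer to the plasma in front of and behind the wall. Scalar fluctuations can prevent equality [8], but to our knowledge the entropy production has not been bounded in terms of the nucleation action.

The present work turns the idea of Ref. [2] into inequalities that hold for general potentials. The main results are the lower bound (19) on the entropy production and the optimal two-sided bound (21) on the velocity. For thin walls, the upper end of (21) is the classical relation between the speed of a flat interface and the critical radius [9]. The closest rigorous result we know of is Brown's [10], which brackets the bounce action between two thin-wall expressions but does not involve the wall velocity.

Section 2 sets up the equations of motion. Section 3 proves two inequalities for $S_3$, and Section 4 treats the heating of the plasma. The results follow in Section 5. We turn to several scalars in Section 6 and conclude in Section 7.

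## 2 Friction

We use the field–fluid model of Ref. [11], which underlies most hydrodynamic simulations. Its local friction term can be derived from kinetic theory when the mean free path is short [12]. A comparison with the full Boltzmann equation is given in Ref. [4].

Let $\phi$ have any number of canonically normalized components, and let $V(\phi,T)$ be the free energy. The entropy, enthalpy and energy densities are $s=-\partial_TV$, $w=Ts$ and $e=V+w$. In the wall frame the plasma flows from $z=+\infty$, where $\phi=0$, to $z=-\infty$, where $\phi=\phi_-$. Its speed is $v(z)$, and $u=\gamma v$. The scalar equation is
$$\phi''+u\,\eta\,\phi'=\partial_\phi V(\phi,T). \tag{1}$$
The friction $\eta(\phi,T)$ may be a matrix, with $0\le\eta_{\min}\le\eta\le\eta_{\max}$. Energy-momentum conservation gives
$$w\gamma u=Q,\qquad \tfrac12\phi'^2-V(\phi,T)+Qv=-V(0,T_+)+Qv_+ , \tag{2}$$
with constant $Q$. Differentiating the second equation and using (1), we find for $\Theta\equiv\gamma T$
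$$(\ln\Theta)'=\frac{u}{w}\,\phi'\!\cdot\eta\,\phi' . \tag{3}$$
The entropy flux is $su=Q/\Theta$. Its relative increase across the wall is therefore $\Theta_+/\Theta_--1$.

We write
$$U(\phi,T)=V(\phi,T)-V(0,T),\qquad \Delta V(T)=-\min_\phi U,\qquad \sigma=\int\phi'^2dz .$$
The potential is bounded below, and $\phi=0$ is a nondegenerate minimum that the wall approaches exponentially.

When heating is included, we make two further assumptions.

**(A)** The entropy density is positive and increases with $T$. The false vacuum stays at $\phi=0$, and $s(\phi,T)\le s(0,T)$ for the field values in the wall. Hence $U$ is nondecreasing in $T$ there.

**(B)** Either $v_+\le v(z)\le v_-\le c_s$ (deflagrations and hybrids), or $c_s\le v_-\le v(z)\le v_+$ (detonations). Here $c_s^2=s/(T\partial_Ts)$ is taken at fixed $\phi$. The condition is required for the field values in the wall and for temperatures between $\Theta_-/\max\gamma_\pm$ and $\Theta_+/\min\gamma_\pm$.

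Because $c_s$ varies across the wall, (B) can exclude detonations very close to the Jouguet velocity.

Neglecting heating means setting $T$ and $v$ constant. In this isothermal limit, with a constant scalar $\eta$, eq. (1) becomes
$$\phi''+c\,\phi'=\partial_\phi U,\qquad c=\eta\gamma_wv_w . \tag{4}$$
It implies $(\frac12\phi'^2-U)'=-c\,\phi'^2$. A wall ending in the true vacuum thus has $c\sigma=\Delta V$.

## 3 Tunneling as a constraint

For a configuration $\psi$ in three dimensions, let
$$K=\int\tfrac12(\nabla\psi)^2\,d^3x,\qquad N=-\int U(\psi)\,d^3x .$$
A dilation by $\lambda$ gives the action $\lambda K-\lambda^3N$. The least bounce action is [13]
$$S_3=\inf_{N>0}\ \max_{\lambda>0}\,(\lambda K-\lambda^3N)=\inf_{N>0}\ \frac23\,\frac{K^{3/2}}{(3N)^{1/2}} , \tag{5}$$
and it is attained by an $O(3)$-symmetric bounce. This holds for any number of fields. The temperature in $U$ is fixed throughout this section.

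### 3.1 An upper bound on the action

*Suppose that a profile $\phi(z)$, with any number of components, satisfies*
$$\tfrac12\phi'^2-U(\phi)\ \ge\ c\int_z^\infty\phi'^2\,d\tilde z \tag{6}$$
*for all $z$ and some $c>0$. Then*
$$S_3\le\frac{16\pi\sigma}{3c^2}. \tag{7}$$

To prove this, use the wall as a trial function, $\psi(r)=\phi(r-R)$, and define
$$M_n=\int_0^\infty r^n\psi'^2\,dr .$$
Then $K=2\pi M_2$. Multiplying (6) by $4\pi r^2$ and integrating gives
$$N\ge\frac{4\pi c}{3}M_3-2\pi M_2 .$$
As $R$ runs over the real line, $M_2$ goes continuously from $0$ to $\infty$. Choose $R$ such that $M_2=4\sigma/c^2$. Hölder's inequality and $M_0\le\sigma$ give
$$M_3\ge M_2^{3/2}\sigma^{-1/2}=2M_2/c .$$
Hence $N\ge K/3$, and (5) yields $S_3\le\frac23K$, which is (7).

### 3.2 A lower bound on the action

Now consider one field $\phi\ge0$. We say that $U$ has *one barrier on $[0,\ell]$* if, for some $a$,

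- $U>0$ on $(0,a)$,
- $U\le0$ on $[a,\ell]$,
- $U\ge U(\ell)$ beyond $\ell$.

*Suppose that $U$ has one barrier on $[0,\ell]$, and that a continuously differentiable function $B$ satisfies*
$$B(0)=0,\qquad U+B\ge0,\qquad 0\le B'\le c\sqrt{2(U+B)} . \tag{8}$$
*Then, for $0\le q\le\ell$,*
$$\sqrt{B(q)}\le\sqrt{\frac{3c^3S_3}{16\pi}}+\frac{c\,q}{\sqrt2}. \tag{9}$$

Rescale lengths so that $c=1$. Put $y=\sqrt{2B}$ and, for $q\le a$,
$$m(q)=\max_{\tilde q\le q}\,[\,y(\tilde q)-\tilde q\,].$$
This function is nonnegative and nondecreasing. Where $m'>0$ we have $y=q+m$ and $y'=1+m'$, so (8) gives
$$2U\ge(q+m)^2\,m'(2+m'). \tag{10}$$
Where $m'=0$, eq. (10) holds because $U\ge0$. On $[a,\ell]$, eq. (8) gives $y'\le1$. Thus $y(q)\le q+m_a$ everywhere, with $m_a=m(a)$. It remains to show that $S_3\ge8\pi m_a^2/3$.

By truncation, rearrangement and approximation, it suffices to use in (5) decreasing radial functions $\psi$ with compact support and values in $[0,\ell]$. If $N>0$, then $\psi(0)>a$. For any $R\in[1,2]$ we can therefore dilate $\psi$ so that $\psi(R)=a$. We estimate the action of this dilated function in two parts.

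For $r<R$, eq. (8) implies $U\ge\frac12B'^2-B$, and so
$$\tfrac12\psi'^2+U\ge-\frac{d}{dr}B(\psi)-B(\psi).$$
We integrate by parts and use $B(\psi)\ge B(a)$ and $R\le2$:
$$\int_0^Rr^2\left(\tfrac12\psi'^2+U\right)dr\ \ge\ -R^2B(a)+\int_0^R(2r-r^2)B(\psi)\,dr\ \ge\ -\frac{R^3}{6}(a+m_a)^2 . \tag{11}$$

For $r>R$, define
$$\Psi(r,q)=\tfrac12rh^2,\qquad h=q+\sqrt r\,m(q).$$
Then $\partial_r\Psi\ge h^2/2$. Since $r\ge1$, we also have $h\le\sqrt r\,(q+m)$. With (10), this gives
$$\frac{(\partial_q\Psi)^2}{r^2}-2\partial_r\Psi\ \le\ h^2\left(2\sqrt r\,m'+rm'^2\right)\ \le\ r^2(q+m)^2m'(2+m')\ \le\ 2r^2U .$$
Consequently
$$-\frac{d}{dr}\Psi(r,\psi)\ \le\ -\partial_r\Psi+\frac{(\partial_q\Psi)^2}{2r^2}+\frac{r^2\psi'^2}{2}\ \le\ r^2\left(\tfrac12\psi'^2+U\right).$$
The outer region thus contributes at least $\Psi(R,a)$. Adding (11), we obtain
$$\frac{S_3}{4\pi}\ge\frac R2\left(a+\sqrt R\,m_a\right)^2-\frac{R^3}{6}(a+m_a)^2 . \tag{12}$$

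For $R=1$ the right-hand side is $(a+m_a)^2/3$, which is at least $2m_a^2/3$ when $a\ge(\sqrt2-1)m_a$. For $R=2$ it is
$$\tfrac23m_a^2+\tfrac a3\left[(6\sqrt2-8)m_a-a\right],$$
which is at least $2m_a^2/3$ when $a\le(6\sqrt2-8)m_a$. The two ranges overlap, and (9) follows.

A cruder estimate will also be useful. Let $\sigma_0=\int_0^a\sqrt{2U}\,d\phi$. For any $R$, the outer region contributes at least $R^2\sigma_0$ and the inner region at least $-R^3\Delta V/3$. Maximizing over $R$ gives the three-dimensional form of Brown's lower bound [10],
$$S_3\ge\frac{16\pi\sigma_0^3}{3\Delta V^2}. \tag{13}$$

## 4 Heating

The action $S_3$ refers to a single temperature, while the temperature varies across the wall and ahead of it. We now show that (6) and (8) nevertheless hold, at suitable reference temperatures.

### 4.1 Inside the wall

Label the end of the wall with the slower flow by 1 and the other end by 2. Define
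$$T_{\rm lo}=\frac{\Theta_+}{\gamma_2},\qquad T_{\rm hi}=\frac{\Theta_+}{\gamma_1},\qquad B_{\rm lo}=w_2\left(\frac{\Theta_+}{\Theta}-1\right),\qquad B_{\rm hi}=w_{\rm hi}\left(1-\frac{\Theta}{\Theta_+}\right), \tag{14}$$
where $w_{\rm hi}=w(0,T_{\rm hi})$. *Under (A) and (B), every point of the wall satisfies*
$$\tfrac12\phi'^2-U(\phi,T_{\rm lo})\ge B_{\rm lo},\qquad \tfrac12\phi'^2-U(\phi,T_{\rm hi})\le B_{\rm hi}. \tag{15}$$

For a trial speed $\nu$, let
$$G(\phi,\nu,\Theta)=V(\phi,\Theta/\gamma_\nu)-Q\nu .$$
Evaluating $w$ and $c_s$ at the temperature $\Theta/\gamma_\nu$, we have
$$\partial_\nu G=w\gamma_\nu^2\nu-Q,\qquad \partial_\nu^2G=w\gamma_\nu^4\left(1-\nu^2/c_s^2\right).$$
So $G$ is convex in $\nu$ for subsonic flow and concave for supersonic flow. By (2), $G(\phi,\cdot\,,\Theta)$ is stationary at $v$, and $G(0,\cdot\,,\Theta_+)$ is stationary at $v_+$.

The second equation in (2) reads $\frac12\phi'^2=G(\phi,v,\Theta)-G(0,v_+,\Theta_+)$. It can be rearranged in two ways:
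$$\tfrac12\phi'^2-U(\phi,\Theta_+/\gamma)=\int_T^{\Theta_+/\gamma}s(\phi,\tilde T)\,d\tilde T+\big[G(0,v,\Theta_+)-G(0,v_+,\Theta_+)\big], \tag{16a}$$
$$\tfrac12\phi'^2-U(\phi,T_+)=\int_{\Theta/\gamma_+}^{T_+}s(\phi,\tilde T)\,d\tilde T+\big[G(\phi,v,\Theta)-G(\phi,v_+,\Theta)\big]. \tag{16b}$$
Note that $\Theta\le\Theta_+$ by (3), and that $w=Q/(\gamma u)$ lies between $w_2$ and $w_1$. Also, by (A),
$$U(\phi,T_{\rm lo})\le U(\phi,\Theta_+/\gamma)\le U(\phi,T_{\rm hi}).$$

*Subsonic flow.* The bracket in (16a) is nonnegative, and the integral is at least $w(\Theta_+/\Theta-1)\ge B_{\rm lo}$. In (16b) we have $T_+=T_{\rm hi}$. The bracket there is nonpositive, and the integral is at most $s(0,T_+)(\Theta_+-\Theta)/\gamma_+=B_{\rm hi}$. This proves both parts of (15).

*Supersonic flow.* The bracket in (16a) is now nonpositive, and the integral is at most $s(0,T_{\rm hi})(\Theta_+-\Theta)/\gamma_1=B_{\rm hi}$. This proves the second part of (15).

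For the first part we have $T_{\rm lo}=T_+$. Hold $\phi$ and $J=su=Q/\Theta$ fixed, regard $e$ as a function of $\phi$ and the entropy density, and set
$$H(\nu)=e(\phi,J/u_\nu)-Q/\nu .$$
Then $H(v)=G(\phi,v,\Theta)$. If $T_\nu$ is the temperature at entropy density $J/u_\nu$, then
$$H'(\nu)=\frac{J}{\nu^2}\,(\Theta-\gamma_\nu T_\nu),\qquad \frac{d\ln(\gamma_\nu T_\nu)}{d\nu}=\frac{\gamma_\nu^2}{\nu}(\nu^2-c_s^2)\ge0 .$$
Since $\gamma_\nu T_\nu=\Theta$ at $\nu=v$, the function $H$ is nonincreasing on $[v,v_+]$. Concavity of $V$ in $T$ gives $e(\phi,s)\ge V(\phi,T_+)+T_+s$. Hence
$$\tfrac12\phi'^2-U(\phi,T_+)\ \ge\ H(v_+)-V(\phi,T_+)+Qv_+\ \ge\ \frac{T_+J}{u_+}-w_+\ =\ B_{\rm lo}.$$
This completes the proof of (15).

Finally, differentiating (14) and using (3) gives
$$-B_{\rm lo}'\ge c_{\rm lo}\,\phi'^2,\qquad 0\le-B_{\rm hi}'\le c_{\rm hi}\,\phi'^2, \tag{17}$$
where
$$c_{\rm lo}=\eta_{\min}\,u_1\frac{w_2}{w_1},\qquad c_{\rm hi}=\eta_{\max}\,u_2\frac{w_{\rm hi}}{w_2}.$$

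### 4.2 In front of the wall

For detonations, $T_{\rm lo}$ equals the nucleation temperature $T_n$. For deflagrations and hybrids we use the standard self-similar flow [14], in which $v_-\le v_w$. *If the old phase has a constant sound speed $c_0\ge v_-$, then*
$$T_{\rm lo}=\gamma_+T_+/\gamma_-\ \ge\ T_n . \tag{18}$$

Let $\zeta$, $\zeta_w$ and $\zeta_r$ be the rapidities of the fluid, of the wall and of $r/t$, all in the frame of the bubble center. Let $\zeta_-=\operatorname{artanh}v_-$. Between the shock and the wall, $\zeta$ increases inwards and [14]
$$d\ln T=\tanh(\zeta_r-\zeta)\,d\zeta .$$
Since $\zeta_r\ge\zeta_w$, the quantity $\Lambda=T\cosh(\zeta_w-\zeta)$ increases inwards. At the wall it equals $\Theta_+$. It therefore suffices to show $\Lambda\ge\gamma_-T_n$ just behind the shock.

The shock conditions give
$$\tanh^2\zeta=\frac{(p-p_n)(e-e_n)}{(e_n+p)(e+p_n)},$$
where $p=-V$. With $\theta=\ln(T/T_n)$ and $k=2c_0/(1+c_0^2)$, this is
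$$\sinh\zeta=k\sinh\frac{\theta}{kc_0}.$$
Differentiating with respect to the shock strength, we find
$$\frac{d\theta}{d\zeta}=c_0\left[1+\left(\frac{1-c_0^2}{2c_0}\tanh\zeta\right)^2\right]^{-1/2}\ \ge\ \frac{c_0-\tanh\zeta}{1-c_0\tanh\zeta}\ \ge\ \tanh(\zeta_--\zeta).$$
The first inequality follows from $\sqrt{1+t^2}\le1+t$ for $t\ge0$, and the second from $v_-\le c_0$. As $d\theta/d\zeta$ is also positive, integration gives
$$e^\theta\cosh\big(\max(\zeta_--\zeta,0)\big)\ge\gamma_- .$$
Since $\zeta_w\ge\zeta_-$, this proves (18).

## 5 Results

### 5.1 Constraint on the entropy production

By (15), (17) and (18), the wall satisfies (6) with $c=c_{\rm lo}$ and the potential $U(\cdot\,,T_n)$. Moreover,
$$c_{\rm lo}\,\sigma\le B_{\rm lo}(-\infty)\le\Delta V(T_n).$$
Applying (7) gives our first main result.

*For any number of scalars, under (A), (B) and the condition of Section 4.2, a steady wall obeys*
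$$\boxed{\ \frac{3S_3(T_n)}{16\pi}\left(\eta_{\min}\,u_1\frac{w_2}{w_1}\right)^3\ \le\ w_2\left(\frac{\gamma_+T_+}{\gamma_-T_-}-1\right)\ \le\ \Delta V(T_n).\ } \tag{19}$$

The LTE bound [7] is the first inequality with its left-hand side replaced by zero. For $S_3/T_n=140$, the prefactor is $8.36\,T_n$ in every model. The quantities $v_\pm$ and $T_\pm$ follow from $v_w$ and the equation of state. Testing a velocity against (19) therefore requires only the LTE input and $\eta_{\min}$. For $\eta_{\min}>0$, the LTE velocity itself is strictly excluded.

There is also a bound from the other side. Take one scalar with a strictly monotone profile, and suppose that $U(\cdot\,,T_{\rm hi})$ has one barrier on $[0,\phi_-]$. Viewed as a function of $\phi$, $B_{\rm hi}$ satisfies (8) by (15) and (17). Then (9) gives
$$\sqrt{w_{\rm hi}\left(1-\frac{\gamma_-T_-}{\gamma_+T_+}\right)}\ \le\ \sqrt{\frac{3c_{\rm hi}^3\,S_3(T_{\rm hi})}{16\pi}}+\frac{c_{\rm hi}\,\phi_-}{\sqrt2}. \tag{20}$$
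This excludes slow walls, which would have to produce more entropy than the friction can supply.

### 5.2 Wall velocity and thickness

In the isothermal limit (4), eq. (6) holds with equality. For a monotone wall, $B=\frac12\phi'^2-U$ also satisfies (8), with $B(\phi_0)=\Delta V$. Eqs. (7) and (9) then give our second main result.

*For every potential with one barrier on $[0,\phi_0]$, a monotone wall ending in the true vacuum $\phi_0$ obeys*
$$\boxed{\ 0\ \le\ \sqrt{\Delta V}-\sqrt{\frac{3c^3S_3}{16\pi}}\ \le\ \frac{c\,\phi_0}{\sqrt2},\qquad c=\eta\gamma_wv_w .\ } \tag{21}$$

Define
$$c_*=\left(\frac{16\pi\Delta V}{3S_3}\right)^{1/3},\qquad x=\frac{c}{c_*},\qquad \kappa=\frac{c_*\phi_0}{\sqrt{2\Delta V}}.$$
Then (21) becomes
$$x\le1,\qquad x^{3/2}+\kappa x\ge1 . \tag{22}$$

For a general profile we define the thickness by $L_w=\phi_0^2/(3\sigma)$. This agrees with the usual parameter for $\phi=\frac{\phi_0}{2}[1-\tanh(z/L_w)]$. With $S_3/T=140$ and $\delta=\Delta V/\phi_0^4$, we obtain
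$$\frac{\eta}{T}\gamma_wv_w=0.493\,x\,\xi^{4/3}\delta^{1/3},\qquad L_wT=0.164\,x\,(\xi\delta)^{-2/3},\qquad \kappa=0.348\,\xi^{1/3}\delta^{-1/6}. \tag{23}$$
The variables $\xi$ and $\delta$ are those of Ref. [2]. All remaining dependence on the potential is in $x$, whose range depends only on $\kappa$. The range of $L_w$ does not depend on the friction coefficient. For $\xi=1.5$, these formulas give:

| $\delta$ | $\kappa$ | $x$ | $\eta\gamma_wv_w/T$ | $L_wT$ |
|---|---|---|---|---|
| $10^{-2}$ | 0.86 | 0.61 – 1 | 0.11 – 0.18 | 1.6 – 2.7 |
| $10^{-3}$ | 1.26 | 0.51 – 1 | 0.043 – 0.085 | 6.4 – 12.5 |
| $10^{-4}$ | 1.85 | 0.40 – 1 | 0.016 – 0.039 | 23 – 58 |

As $\kappa\to0$, the lower end is $x=1-2\kappa/3+O(\kappa^2)$, and the two-parameter description becomes exact.

### 5.3 Optimality

*Every point in the interior of (21) is approached by smooth potentials with one barrier.*

Fix $\Delta V$, $\phi_0$, $c$ and a target action $S$ for which both inequalities in (21) are strict. Set
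$$B_1=\frac{3c^3S}{16\pi},\qquad \tau=\frac{\sqrt{2\Delta V}-\sqrt{2B_1}}{c\,\phi_0}.$$
Strictness means precisely that $0<\tau<1$.

We build the potential from the profile. Let $P(\phi)$ be positive on $(0,\phi_0)$, with simple zeros at the ends. Then $\phi'=-P$ solves (4) for
$$U=\tfrac12P^2-B,\qquad B=c\int_0^\phi P\,d\tilde\phi .$$
For small $\epsilon$, choose
$$P=\frac{6B_1}{c\,\epsilon^3}\,\phi(\epsilon-\phi)\quad\text{on }[0,\epsilon],\qquad P=\frac{\tau\phi_0}{\phi_0-\epsilon}\sqrt{2B}\quad\text{on }(\epsilon,\phi_0).$$
Then $B(\epsilon)=B_1$. Beyond $\epsilon$, the quantity $\sqrt{2B}$ grows linearly and reaches $\sqrt{2\Delta V}$ at $\phi_0$.

On the first interval, $U/\phi^2$ is a convex quadratic that is positive at $0$ and negative at $\epsilon$. On the second interval $U<0$. So there is one barrier.

The first interval by itself is a wall obeying (4), and (7) gives $S_3\le S$. Eq. (9) at $q=\epsilon$ gives
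$$\sqrt{\frac{3c^3S_3}{16\pi}}\ge\sqrt{B_1}-\frac{c\epsilon}{\sqrt2}.$$
Hence $S_3\to S$ as $\epsilon\to0$.

It remains to lift the zero of $P$ at $\epsilon$ slightly and to smooth the jumps at $\epsilon$ and $\phi_0$, keeping $P<\sqrt{2B}$ there. This produces a single smooth wall and changes the estimates by arbitrarily small amounts.

Thus (21) cannot be improved without further information on the potential. The potentials just constructed have a narrow barrier followed by an intermediate minimum, so a restricted family of models may fill only part of the range.

### 5.4 Other friction laws

**Field-dependent friction.** Kinetic theory suggests $\eta\propto\phi^2$ [12], for which $\eta_{\min}=0$. Consider one scalar with $\eta=\eta_0\,k(\phi)$, where $k>0$ for $\phi>0$. The substitution
$$d\chi=k\,d\phi,\qquad d\tilde z=k\,dz$$
gives $d\chi/d\tilde z=\phi'$ and maps (1) and (2) exactly onto the problem with constant friction $\eta_0$. Section 3 uses only (5) and the continuity of $U$, so it applies to the new variable.

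Eqs. (19)–(21) therefore hold with $\eta_0$, with field distances measured in $\chi$, and with $S_3$ computed from (5) using the kinetic term $\frac12k^2(\nabla\phi)^2$. For $k=\phi^2/\phi_0^2$, the distance $\phi_0$ in (21) becomes $\phi_0/3$. The modified action is still an equilibrium quantity, but it is no longer fixed by the nucleation condition.

This modification is needed for the upper bound when $\eta(0)=0$. A monotone isothermal wall dissipates at most
$$u\int\eta\sqrt{2(U+\Delta V)}\,d\phi .$$
For the potentials of Section 5.3 with $\epsilon,\tau\to0$, the integral tends to zero while $\Delta V$, $\phi_0$ and $S_3$ approach fixed values. Force balance then requires $u\to\infty$.

**Boltzmann friction.** A lower bound on the velocity survives when the friction is nonlocal. Consider heavy species $i$, with $n_i$ degrees of freedom and energies $\omega_i$, in an isothermal bath. We work to first order in $v_w$ and write
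$$\delta f_i=F_i\,\chi_i,\qquad F_i=f_i^{\rm eq}(1\pm f_i^{\rm eq}).$$
The Boltzmann equation is
$$(\mathcal L+\mathcal C)\chi=\frac{v_w}{T}\,g,\qquad g_i=-\frac{(m_i^2)'}{2\omega_i},$$
with $\chi$ decaying away from the wall. The Liouville operator $\mathcal L$ is antisymmetric in the scalar product with weight $\sum_in_i\int dz\,d^3p\,F_i/(2\pi)^3$. We assume only that the collision operator satisfies
$$\langle\chi,\mathcal C\chi\rangle\ge\Gamma\|\chi\|^2$$
for some $\Gamma>0$. Taking the scalar product of the equation with $\chi$ gives $\|\chi\|\le v_w\|g\|/(\Gamma T)$.

By the scalar equation of motion, $\frac12\phi'^2-U$ at the point $z$ equals the part of $\langle\chi,g\rangle$ that comes from $(z,\infty)$. Therefore
$$\tfrac12\phi'^2-U\le X\equiv\eta_Bv_w\sigma,\qquad \eta_B=\max_\phi\sum_i\frac{n_i}{4\Gamma T}\left(\frac{dm_i^2}{d\phi}\right)^2\int\frac{d^3p}{(2\pi)^3}\frac{F_i}{\omega_i^2}.$$
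In particular $X\ge\Delta V$.

For a monotone wall and one barrier, it follows that $\sigma\le\sigma_0+\phi_0\sqrt{2X}$. Eq. (13) gives $\sigma_0\le\Delta V/c_*$. Multiplying by $\eta_Bv_w/X$ and using $X\ge\Delta V$, we find
$$v_w\ \ge\ \frac{c_*}{\eta_B\,(1+2\kappa)} . \tag{24}$$
This holds for any particle content and does not use the fluid *Ansatz*.

## 6 Phase transitions with several scalars

Eq. (19) already allows any number of scalars. For detonations its proof does not use the temperature dependence of the false vacuum or the ordering of the entropy in (A). It therefore also covers the second stage of a two-step transition, with the origin placed at the false vacuum at $T_n$. The same is true of the isothermal bound
$$\eta\gamma_wv_w\le c_* ,$$
which is independent of the path in field space and of the number of barriers.

For the lower bound, take the isothermal equation (4). With several fields there may be several walls. We consider a *variational* wall, meaning one whose $c$ satisfies
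$$I_c[\psi]=\int e^{cz}\left(\tfrac12\psi'^2+U(\psi)\right)dz\ \ge\ 0$$
for all profiles $\psi$ that approach the false vacuum as $z\to\infty$ and have a convergent integral. The functional and the construction of such walls are known from gradient reaction–diffusion systems [15]. Rescaling $z$ shows that $I_{\bar c}>0$ on nonconstant profiles for every $\bar c>c$. Every wall makes its own functional vanish, so a variational wall is the fastest one.

Follow the path of the bounce from the false vacuum to its release point, and continue it to the true vacuum. Let $p_0$ be its total length. *If $U$ has one barrier along this path, a variational wall obeys (21) with $\phi_0$ replaced by $p_0$.*

Only the second inequality needs proof. Restrict $U$ to the path, parametrized by the arc length $q$. For $\bar c>c$, solve
$$B'=\bar c\sqrt{2(U+B)},\qquad B(0)=0 .$$
Suppose that $U+B$ has a first positive zero at some $q_1\le p_0$. Define a profile by $dq/dz=-\sqrt{2(U+B)}$, continued by a constant if it reaches $q_1$ at finite $z$. Along this profile,
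$$e^{\bar cz}\left(\tfrac12q'^2+U\right)=e^{\bar cz}(B+2U)=-\frac1{\bar c}\,\frac{d}{dz}\left(e^{\bar cz}B\right).$$
The product $e^{\bar cz}B$ vanishes as $z\to-\infty$. It also vanishes as $z\to+\infty$, because $U\ge0$ there and the identity then forces exponential decay. Hence $I_{\bar c}=0$, which is a contradiction.

So $B$ exists on the whole path, and $B(p_0)>\Delta V$. The tunneling action of the restricted problem is at most $S_3$, because the bounce is one of its trial functions. Applying (9) and letting $\bar c\to c$ proves the claim.

Additional scalars thus leave the upper end of (22) unchanged. They affect the lower end only through the path length in $\kappa$.

## 7 Discussion

We have shown that the tunneling action constrains the moving wall for general potentials. Eq. (19) replaces the zero in the LTE entropy condition by a positive quantity fixed by nucleation and the friction coefficient. Eqs. (21)–(23) give the exact range of velocities and thicknesses at given $\phi_0/T$ and $\Delta V/\phi_0^4$. For isothermal walls with constant friction, they settle how accurate a two-parameter description of the kind proposed in Ref. [2] can be.

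The results have several limitations. They are bounds, and for a specific model the methods of Refs. [3–5] give more precise values. Optimality is established only in the isothermal limit. The upper bounds on the velocity require local friction, so they do not apply to nearly collisionless or runaway walls. With several scalars they also require friction in every field direction that varies across the wall. Heating in deflagrations with a temperature-dependent false vacuum is not covered. For the nonlocal friction of the Boltzmann equation, we have obtained only the lower bound (24).
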